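\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\Z}{\mathcal Z}
\newcommand{\D}{\mathcal D}
\newcommand{\BB}{\mathbb B}\newcommand{\EE}{\mathbb E}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill Q.E.D.\par\medskip}
\newtheorem{Def}{Definition}[section]
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\begin{center}
{\Large Maximal Injective Subalgebras of Tensor Products\\[2mm]
of von Neumann Algebras of Arbitrary Type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
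\end{center}

\bigskip
\noindent{\bf Abstract:} Let $\B_i$ be a maximal injective subalgebra of a von
Neumann algebra $\M_i$ with separable predual, $i=1,2$. We prove that
$\B_1\otimes\B_2$ is maximal injective in $\M_1\otimes\M_2$. There is no
restriction on the types or the centers of the algebras, and no normal
conditional expectation onto $\B_i$ is assumed. The same conclusion holds for
infinite tensor products when the center of each $\B_i$ lies in the centralizer
of the reference state. For tracial von Neumann algebras it holds for
arbitrarily many factors and without separability.

\section{Introduction}

A von Neumann algebra acting on a Hilbert space $H$ is \emph{injective} when
some projection of norm one maps $\BB(H)$ onto it. Zorn's lemma provides
maximal injective subalgebras in every von Neumann algebra, but it gives no way
of recognizing them.

The first concrete examples are due to S.~Popa \cite{Po}. He showed that one
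free generator of a free group factor generates a maximal injective subalgebra,
and thereby settled a problem of R.~Kadison. In the same paper
\cite[Problem 4.5(1)]{Po} he asked whether the tensor product of maximal
injective subalgebras of two II$_1$ factors is again maximal injective. The
question has since been studied for general inclusions $\B_i\subset\M_i$.

L.~Ge and R.~Kadison \cite{Ge,GK} answered it when $\B_1=\M_1$ is an injective
factor. \c S.~Str\u atil\u a and L.~Zsid\'o \cite{SZ} allowed any injective
$\B_1=\M_1$, provided $\M_2$ has separable predual. J.~Shen \cite{Sh} treated
finite and infinite tensor products of Popa's examples, and so found maximal
injective abelian subalgebras in McDuff factors. His result was extended, under
asymptotic orthogonality assumptions, by J.~Cameron, J.~Fang, M.~Ravichandran
and S.~White \cite{CFRW} and by M.~Gao \cite{Ga}. Fang \cite{Fa} gave a positive
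answer when $\M_1$ has separable predual and $\B_1$ has atomic center, and
suggested that direct integrals might remove the atomicity. Very recently,
L.~Cui and M.~Ma \cite{CM} gave a positive answer for two II$_1$ factors with
separable preduals. Their proof uses the traces throughout.

We answer the question for all von Neumann algebras with separable predual, and
we also treat infinite products and nonseparable tracial algebras. Write
$Z(\B)$ for the center of $\B$.

\medskip\noindent{\bf Theorem } {\em For each $i\in I$, let $\B_i$ be a maximal
injective subalgebra of a von Neumann algebra $\M_i$. In each of the following
cases, the $\B_i$ generate a maximal injective subalgebra of $\M$.
\begin{enumerate}[(i)]
\item $I$ is finite, each $\M_i$ has separable predual, and
$\M=\otimes_i\M_i$.
\item $I$ is countably infinite, each $\M_i$ has separable predual, and
$\M=\otimes_i(\M_i,\varphi_i)$, where $\varphi_i$ is a faithful normal state
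whose centralizer contains $Z(\B_i)$ for all but finitely many $i$.
\item $I$ is arbitrary and $\M=\otimes_i(\M_i,\tau_i)$, where $\tau_i$ is a
faithful normal tracial state.
\end{enumerate}}

Part (i) covers algebras of type II$_\infty$ and III, and subalgebras that are
not the range of a normal conditional expectation. Part (iii) contains the main
theorems of \cite{Sh} (given Popa's theorem) and of \cite{CM}, and it answers
Popa's original question without any separability assumption.

Our starting point is taken from \cite{Fa}. If $\cP$ is an injective algebra
between $\B_1\otimes\B_2$ and $\M_1\otimes\M_2$, then $\cP'$ has two natural
injective subalgebras,
\[
\Q_1\subset\B_1'\otimes Z(\B_2),\qquad \Q_2\subset Z(\B_1)\otimes\B_2'.
\]
In the atomic case, one of these suffices. We use both. First we show that
maximality of $\B_2$ forces $\Q_2'$ to have a faithful normal state with
$Z(\B_2)$ in its centralizer. This state takes the place of the trace. We then
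use the closedness of its Tomita operator, together with $\Q_1$, to show that
$\cP$ commutes with $\B_1'\otimes1$. Both steps depend on a random selection
argument that produces normal homomorphisms.

Section 2 collects notation and several lemmas, mostly from \cite{SZ,Fa}.
Section 3 contains the selection argument and its consequences. The theorem is
proved in Section 4, as Theorem \ref{main}, and we end by stating the two cases
that it leaves open.

\section{Preliminaries}

Subalgebras are unital, $\otimes$ is the von Neumann tensor product, and
$\cS_1\vee\cS_2$ is the von Neumann algebra generated by $\cS_1$ and $\cS_2$.
We call a von Neumann algebra \emph{separable} if its predual is. A functional
$\varphi$ is \emph{$\cS$-central} if $\varphi(sa)=\varphi(as)$ for all $s\in\cS$
and all $a$. We refer to \cite{Ta} for direct integrals and modular theory. We
use freely the commutation theorem $(\cS_1\otimes\cS_2)'=\cS_1'\otimes\cS_2'$,
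and its consequence that intersections of tensor products are computed factor
by factor.

Injectivity passes to commutants, direct sums, tensor products, normal
homomorphic images, weak closures of increasing unions, and von Neumann
subalgebras that are ranges of norm one projections. If $\tau$ is a faithful
normal tracial state on $\M$, then a von Neumann subalgebra $\cS\subset\M$ is
injective if and only if $\tau$ extends to an $\cS$-central state on
$\BB(L^2(\M,\tau))$. In particular, subalgebras of injective tracial algebras
are injective. See \cite{Co} and \cite[Chapter XV]{Ta}.

\begin{Def}
An injective von Neumann algebra $\R\supset\N$ is a \emph{minimal injective
extension} of $\N$ if no proper injective von Neumann subalgebra of $\R$
contains $\N$.
\end{Def}

Thus $\B$ is maximal injective in $\M$ exactly when $\B'$ is a minimal
injective extension of $\M'$. In that case $\B'\cap\M=Z(\B)=Z(\B')$
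\cite[Lemma 1.1]{Fa}.

\medskip\noindent{\bf Standing notation.} Until Lemma \ref{commute} inclusive,
$\R$ is a minimal injective extension of $\N$ on a separable Hilbert space $H$,
and $\N_0$ is a countable weakly dense subset of $\N$. We assume that
\[
H=L^2(X,\mu)\otimes\ell^2,\qquad Z(\R)=L^\infty(X,\mu)\otimes 1,\qquad
\R=\int_X^\oplus\R_x\,d\mu(x),
\]
where $X$ is a compact metric space and $\mu$ is a probability measure. When
$\N=\M'$ and $\R=\B'$, this is achieved by representing $\M$ with infinite
multiplicity. The letter $\Z$ denotes an abelian von Neumann algebra on a
separable Hilbert space $K$.

\begin{lemma}[Str\u atil\u a--Zsid\'o]\label{SZ}
If $\Q$ is injective and $\N\otimes1\subset\Q\subset\R\otimes\Z$, then
$\Q\vee(1\otimes\Z)=\R\otimes\Z$.
\end{lemma}

\pf The algebra $\Q\vee(1\otimes\Z)$ is the weak closure of an increasing union
of finite direct sums of quotients of $\Q$, so it is injective. By
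\cite[Lemma 6.6]{SZ}, in the form given in \cite[Lemma 2.4]{Fa}, the only
injective algebra between $\N\otimes\Z$ and $\R\otimes\Z$ is $\R\otimes\Z$.
\qed

The next lemma was proved for automorphisms in \cite[Lemma 1.2]{Fa}.

\begin{lemma}\label{endo}
Let $p\in Z(\R)$ be a projection, and let $\kappa:\R\to\R p$ be a normal
$*$-homomorphism with $\kappa(n)=np$ for $n\in\N$. Then $\kappa(r)=rp$ for all
$r\in\R$.
\end{lemma}

\pf The normal endomorphism $\alpha(r)=\kappa(r)+r(1-p)$ fixes $\N$. Any
point-weak$^*$ cluster point of $k^{-1}\sum_{i<k}\alpha^i$ is a norm one
projection onto the fixed point algebra of $\alpha$. That algebra is therefore
injective, so it equals $\R$. \qed

\begin{lemma}[Fang]\label{fang}
Let $\B_0\subset\M_0$ be von Neumann algebras on $K$ such that
$\Z=\B_0'\cap\M_0$ is abelian. If $\cP$ is injective and
$\R'\otimes\B_0\subset\cP\subset\N'\otimes\M_0$, then
$\Q=\cP'\cap(\BB(H)\otimes\M_0)$ is injective and
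$\N\otimes1\subset\Q\subset\R\otimes\Z$.
\end{lemma}

\pf The inclusions follow from
$\N\otimes\M_0'\subset\cP'\subset\R\otimes\B_0'$. Let $E$ be a norm one
projection of $\BB(H\otimes K)$ onto $\cP'$. It is a $\cP'$-bimodule map, so it
maps the commutant of $1\otimes\M_0'$ into itself. Hence it maps the injective
algebra $\R\otimes\Z$ onto $\Q$, fixing $\Q$ pointwise. This is the argument of
\cite[Lemma 2.2]{Fa}. \qed

Let $(W,m)$ be a standard probability space and $t:W\to X$ a Borel map with
$t_*m\ll\mu$. Put
\[
\R^t=\int_W^\oplus\R_{t(w)}\,dm(w),\qquad
\iota_t(r)=(r_{t(w)})_{w\in W}\quad(r\in\R).
\]
Then $\iota_t:\R\to\R^t$ is a normal $*$-homomorphism. The center of $\R^t$ is
$L^\infty(W,m)$, and it generates $\R^t$ together with $\iota_t(\R)$. We call
$(\R^t,\iota_t)$ a \emph{central extension} of $\R$. Cutting by a nonzero
central projection gives another central extension.

\begin{lemma}\label{ext}
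Let $\rho$ be a normal unital representation of $Z(\R)'$ on a separable Hilbert
space, and let $\D$ be an abelian von Neumann algebra commuting with its range.
Then $(\rho(\R)\vee\D,\rho|_\R)$ is isomorphic to a central extension of $\R$.
\end{lemma}

\pf We have $Z(\R)'=L^\infty(X,\mu)\otimes\BB(\ell^2)$. Write the abelian
algebra $\rho(Z(\R))\vee\D$ as $L^\infty(W,m)$. The restriction of $\rho$ to
$Z(\R)$ is induced by a map $t:W\to X$ as above. Since $L^\infty(W,m)$ commutes
with the type I factor $\rho(1\otimes\BB(\ell^2))$, these two algebras generate
$L^\infty(W,m)\otimes\BB(\ell^2)$, and $\rho$ becomes $F\mapsto F\circ t$. Thus
$\rho(\R)\vee\D=\iota_t(\R)\vee L^\infty(W,m)=\R^t$. \qed

\section{Some Technical Lemmas}

Fix a refining sequence of finite Borel partitions $\Pi_j$ of $X$ that
separates points. Let $G_j$ be the finite group of functions $u:X\to\{-1,1\}$
that are constant on the members of $\Pi_j$, and let $\EE_j$ denote the average
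over $u\in G_j$. The group $G=\bigcup_jG_j$ generates $Z(\R)$.

Our first lemma replaces an average along the fibers of a map by evaluation
along a section, with an error that is small in norm. It is modeled on the
approximate purification of mixed strategies \cite{AKRRW}. Its hypothesis is a
variant of narrowness for operators on function spaces \cite{PP}.

\begin{lemma}\label{select}
Let $(W,m)$ be a standard probability space, $t:W\to X$ a Borel map, and
$\lambda=t_*m$. Let $V$ be a separable Banach space and $w\mapsto\varphi_w$ a
bounded weak$^*$ Borel map from $W$ to $V^*$. For $g\in L^\infty(W,m)$ put
$\Lambda(g)=\int g(w)\varphi_w\,dm(w)$. Suppose that
\begin{equation}\label{narrow}
\lim_{j\to\infty}\EE_j\,\|\Lambda((u\circ t)g)\|=0
\qquad\text{for all }g\in L^\infty(W,m).
\end{equation}
Then for every $\epsilon>0$ there is a Borel map $h:X\to W$, with $t(h(x))=x$
for $\lambda$-almost every $x$, such that
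$\psi=\int\varphi_{h(x)}\,d\lambda(x)$ lies in the norm closure of the range of
$\Lambda$ and satisfies $\|\psi-\Lambda(1)\|<\epsilon$.
\end{lemma}

\pf Let $Y=\{-1,1\}^{\mathbb N}$, with the uniform product measure $\nu$.
Disintegrate $m$ over $t$ and represent the conditional measures as images of
$\nu$ \cite[Lemma 3.22]{Kal}. This gives a Borel map $\Psi:X\times Y\to W$ such
that $\Psi_*(\lambda\times\nu)=m$ and $t(\Psi(x,y))=x$ almost everywhere. For a
bounded Borel function $f$ on $X\times Y$, put
\[
\tilde\Lambda(f)=\iint f(x,y)\,\varphi_{\Psi(x,y)}\,d\lambda(x)\,d\nu(y).
\]
The image of $f\cdot(\lambda\times\nu)$ under $\Psi$ is $g\cdot m$ for some
bounded $g$. Then $\tilde\Lambda(f)=\Lambda(g)$ and
$\tilde\Lambda(uf)=\Lambda((u\circ t)g)$ for $u\in G$. Hence
$\EE_j\|\tilde\Lambda(uf)\|\to0$.

We choose integers $j_1,j_2,\dots$ inductively. Let $u_1,u_2,\dots$ be
independent random functions, with $u_k$ uniformly distributed in $G_{j_k}$,
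and put
\[
\gamma_0=1,\qquad \gamma_k(x,y)=\prod_{i=1}^k\bigl(1+u_i(x)y_i\bigr).
\]
We have $\gamma_k-\gamma_{k-1}=u_k\cdot y_k\gamma_{k-1}$. Once
$j_1,\dots,j_{k-1}$ are chosen, there are only finitely many possibilities for
$\gamma_{k-1}$. So we can choose $j_k$ such that the expected value of
$\|\tilde\Lambda(\gamma_k-\gamma_{k-1})\|$ is less than $2^{-k}\epsilon$. It
follows that, with positive probability,
\begin{equation}\label{sum}
\sum_{k\ge1}\|\tilde\Lambda(\gamma_k)-\tilde\Lambda(\gamma_{k-1})\|<\epsilon.
\end{equation}

Let $V_0$ be a countable dense subset of $V$. Let $C$ be the set of $(x,y)$
such that $t(\Psi(x,y))=x$ and, for each $a\in V_0$, the average of
$\varphi_{\Psi(x,\cdot)}(a)$ over the cylinder determined by $y_1,\dots,y_k$
tends to $\varphi_{\Psi(x,y)}(a)$ as $k\to\infty$. This is a Borel set, and it
is conull by the martingale convergence theorem. For each fixed $x$, the random
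point $\eta(x)=(u_i(x))_{i\ge1}$ has distribution $\nu$. By Fubini's theorem,
almost surely $(x,\eta(x))\in C$ for $\lambda$-almost every $x$.

Fix an outcome with this property for which \eqref{sum} holds, and put
$h(x)=\Psi(x,\eta(x))$. Integration against $\gamma_k(x,\cdot)\,d\nu$ is
averaging over the $k$-th cylinder containing $\eta(x)$. By dominated
convergence, $\tilde\Lambda(\gamma_k)(a)\to\psi(a)$ for $a\in V_0$. By
\eqref{sum}, $\tilde\Lambda(\gamma_k)\to\psi$ in norm and
$\|\psi-\Lambda(1)\|<\epsilon$. \qed

The following lemma supplies our substitute for a trace.

\begin{lemma}\label{state}
If $\Q$ is injective and $\N\otimes1\subset\Q\subset\R\otimes\Z$, then $\Q'$
has a faithful normal $(Z(\R)\otimes1)$-central state.
\end{lemma}

\pf Put $\cL=\Q'$. Identify $Z(\R)$ with $Z(\R)\otimes1\subset\cL$, and call a
normal positive functional on $\cL$ \emph{central} if it is $Z(\R)$-central.
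Let $e\in\cL$ be the supremum of the supports of the central functionals. If
$e=1$, separability gives a countable sum of central functionals that is
faithful. We suppose that $f=1-e\neq0$ and derive a contradiction.

\smallskip\emph{Step 1: $f$ lies in the center of $\R\otimes\Z$.} The unitaries
of $\R'\otimes\Z'$ belong to $\cL$ and commute with $Z(\R)$. They permute the
central functionals, so they commute with $e$. Thus $e\in\R\otimes\Z$, and in
particular $e$ commutes with $1\otimes\Z$. It also commutes with $\Q$. Now
apply Lemma \ref{SZ}.

\smallskip\emph{Step 2: for $\xi,\eta\in f(H\otimes K)$,}
\begin{equation}\label{small}
\lim_{j\to\infty}\EE_j\,\sup\bigl\{|\langle qu\xi,\eta\rangle|:
q\in\Q,\ \|q\|\le1\bigr\}=0.
\end{equation}
For a vector $\zeta$, let $\omega_\zeta$ be its vector functional on $\cL$. In
the standard form of $\cL$, with conjugation $J$, let $\hat\xi$ and $\hat\eta$
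be the vectors of the positive cone that represent $\omega_\xi$ and
$\omega_\eta$. For $u\in G$, the functional $\omega_{u\xi}$ is represented by
the positive vector $uJuJ\hat\xi$.

The operators $\EE_j(uJuJ)$ form a decreasing sequence of projections. So
$\EE_j(uJuJ\hat\xi)$ converges to a positive vector $\zeta$ that is fixed by
$uJuJ$ for all $u\in G$. The functional $\omega_\zeta$ is central, because $G$
generates $Z(\R)$. Also $f\zeta=\zeta$, because $f\hat\xi=\hat\xi$ and $f$
commutes with each $uJuJ$. By the definition of $e$, $\zeta=0$. Consequently
the nonnegative numbers $\delta_u=\langle uJuJ\hat\xi,\hat\eta\rangle$ satisfy
$\EE_j\delta_u\to0$.

Let $p_u\in\cL$ be the support of the positive part of
$\omega_{u\xi}-\omega_\eta$. The Araki--Powers--St\o rmer inequality
\cite[Lemma 2.9]{Ha} gives
\begin{align*}
\|\xi\|^2+\|\eta\|^2-2\delta_u&=\|uJuJ\hat\xi-\hat\eta\|^2
\le\|\omega_{u\xi}-\omega_\eta\|\\
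&=\|\xi\|^2+\|\eta\|^2-2\|(1-p_u)u\xi\|^2-2\|p_u\eta\|^2 .
\end{align*}
Since $p_u$ commutes with $\Q$, every contraction $q\in\Q$ satisfies
\[
|\langle qu\xi,\eta\rangle|
\le\|(1-p_u)u\xi\|\,\|\eta\|+\|\xi\|\,\|p_u\eta\|
\le\delta_u^{1/2}(\|\xi\|+\|\eta\|).
\]
This proves \eqref{small}.

\smallskip\emph{Step 3: selection.} By Step 1, $(\R\otimes\Z)f$ is a central
extension $\R^t$ over some $(W,m)$, with $\iota_t(r)=(r\otimes1)f$. Put
$\lambda=t_*m$, and let $p\in Z(\R)$ be the support of $d\lambda/d\mu$. Choose
a separable, unital, weakly dense C$^*$-subalgebra $A\subset\Q$ containing
$\N_0\otimes1$. After deleting a null set from $W$, we can disintegrate
$a\mapsto af$ into a Borel field of unital $*$-homomorphisms
$\pi_w:A\to\R_{t(w)}$ such that $\pi_w(n\otimes1)=n_{t(w)}$ for all $w\in W$
and $n\in\N_0$. Fix a faithful normal state $\omega$ on $\BB(\ell^2)$, put
$\varphi_w=\omega\circ\pi_w\in A^*$, and define $\Lambda$ as in Lemma
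\ref{select}.

For $g\in L^\infty(W,m)$, the functional
$T\mapsto\int g(w)\,\omega(T_w)\,dm(w)$ is normal on $(\R\otimes\Z)f$. Write it
as $\sum_i\langle T\xi_i,\eta_i\rangle$, where $\xi_i,\eta_i\in f(H\otimes K)$
and $\sum_i\|\xi_i\|\,\|\eta_i\|<\infty$. Then
\[
\Lambda((u\circ t)g)(a)=\sum_i\langle au\xi_i,\eta_i\rangle
\qquad(a\in A,\ u\in G).
\]
So \eqref{narrow} follows from \eqref{small}, and the range of $\Lambda$
consists of restrictions of normal functionals on $\Q$. These restrictions form
a norm closed subspace of $A^*$, by Kaplansky's density theorem.

By \eqref{narrow}, there is $v\in G$ with $\|\Lambda(v\circ t)\|<1/2$. The
family $(\varphi_w,\,v(t(w))\varphi_w)$ in $(A\oplus_1A)^*$ also satisfies
\eqref{narrow}. Apply Lemma \ref{select} to it with $\epsilon=1/2$, and use the
resulting section $h$ to define
\[
\kappa:A\to\R p,\qquad \kappa(a)=\int_X^\oplus\pi_{h(x)}(a)\,d\lambda(x).
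\]
This is a unital $*$-homomorphism. Let
$\bar\omega(r)=\int\omega(r_x)\,d\lambda(x)$, a faithful normal state on
$\R p$. Lemma \ref{select} says that $\bar\omega\circ\kappa$ extends to a
normal state on $\Q$, and that
\begin{equation}\label{less}
\sup\bigl\{|\bar\omega(v\kappa(a))|:a\in A,\ \|a\|\le1\bigr\}<1.
\end{equation}

The GNS representation of $\bar\omega\circ\kappa$ therefore extends normally to
$\Q$. This representation is $\kappa$ followed by the faithful normal GNS
representation of $(\kappa(A)'',\bar\omega)$. Hence $\kappa$ extends to a
normal $*$-homomorphism $\Q\to\R p$, and $\kappa(n\otimes1)=np$ for all
$n\in\N$. The algebra $\kappa(\Q)\oplus\R(1-p)$ is injective and contains $\N$,
so $\kappa(\Q)=\R p$. By Kaplansky's theorem, the image of the unit ball of $A$
is weakly dense in the unit ball of $\R p$. The latter contains $vp$, and
$\bar\omega(v\cdot vp)=1$. This contradicts \eqref{less}. \qed

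Next we extend Lemma \ref{endo} to central extensions. The isomorphism below is
not assumed to respect the two maps to $X$.

\begin{lemma}\label{iso}
Let $\theta:\R^s\to\R^t$ be a $*$-isomorphism between central extensions of
$\R$. If $\theta\circ\iota_s=\iota_t$ on $\N$, then
$\theta\circ\iota_s=\iota_t$ on $\R$.
\end{lemma}

\pf Replace each $\R_x$ by its amplification on $\ell^2\otimes\ell^2$. Both
extensions then have properly infinite commutants on separable Hilbert spaces,
so $\theta$ is spatial. It carries center onto center, so we may identify the
two base spaces with a single $(W,m)$. Then $\theta$ is implemented by a Borel
field of unitaries $U_w$ \cite[Section IV.8]{Ta}.

Suppose that $\theta(\iota_s(r))\neq\iota_t(r)$ for some $r\in\R$. Fix Borel
fields representing $r$ and the elements of $\N_0$. Pass to a Borel subset of
$W$ of positive measure, and normalize $m$, so that for \emph{every} $w\in W$
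and $n\in\N_0$,
\begin{equation}\label{field}
U_w\R_{s(w)}U_w^*=\R_{t(w)},\qquad U_wn_{s(w)}U_w^*=n_{t(w)},\qquad
U_wr_{s(w)}U_w^*\neq r_{t(w)}.
\end{equation}
These conditions are preserved if we interchange $s$ and $t$ and replace $U_w$
by $U_w^*$. We claim that, possibly after this interchange, there are a nonzero
finite measure $\lambda\ll\mu$ and a Borel map $h:X\to W$ such that
\begin{equation}\label{section}
t(h(x))=x\ \text{ for $\lambda$-almost every }x,\qquad
(s\circ h)_*\lambda\ll\mu.
\end{equation}
Let $m=\int m_x\,d(s_*m)(x)$ be the disintegration of $m$ over $s$.

\smallskip\emph{Case 1: $t_*m_x$ has no atoms for almost every $x$.} In Lemma
\ref{select}, take $V=C(X)$ and let $\varphi_w$ be the point mass at $s(w)$.
Then $\Lambda(g)$ is the measure with density $x\mapsto\int g\,dm_x$ with
respect to $s_*m$. Independence of the signs gives
\[
\EE_j\Bigl|\int(u\circ t)g\,dm_x\Bigr|^2
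=\sum_{F\in\Pi_j}\Bigl|\int_{t^{-1}(F)}g\,dm_x\Bigr|^2
\le\|g\|_\infty^2\sum_{F\in\Pi_j}(t_*m_x)(F)^2
\]
for almost every $x$. The last sum decreases to the measure of the diagonal
under $t_*m_x\times t_*m_x$, which is zero. So \eqref{narrow} holds, by
dominated convergence. With $\lambda=t_*m$, Lemma \ref{select} gives a section
$h$ of $t$ for which $(s\circ h)_*\lambda$ is a norm limit of measures
absolutely continuous with respect to $\mu$. This proves \eqref{section}.

\smallskip\emph{Case 2: $t_*m_x$ has an atom for a set of $x$ of positive
measure.} The set $\{(x,x'):(t_*m_x)(\{x'\})>0\}$ is Borel and has countable
sections. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Ke}, there is a
Borel map $k:X\to X$ such that $W_1=\{w:t(w)=k(s(w))\}$ has positive measure.
Put $\lambda=s_*(m|_{W_1})$. The Jankov--von Neumann theorem
\cite[Theorem 18.1]{Ke} gives a Borel map $h:X\to W_1$ with $s(h(x))=x$ for
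$\lambda$-almost every $x$. Then
$(t\circ h)_*\lambda=k_*\lambda=t_*(m|_{W_1})\ll\mu$. This is \eqref{section}
with $s$ and $t$ interchanged.

\smallskip With \eqref{section} established, let $p\in Z(\R)$ be the support of
$d\lambda/d\mu$ and put
\[
\kappa(a)=\int_X^\oplus U_{h(x)}\,a_{s(h(x))}\,U_{h(x)}^*\,d\lambda(x)
\qquad(a\in\R).
\]
Because $(s\circ h)_*\lambda\ll\mu$, this is a well-defined normal
$*$-homomorphism $\R\to\R p$. By \eqref{field}, $\kappa(n)=np$ for $n\in\N$,
while $\kappa(r)\ne rp$. This contradicts Lemma \ref{endo}. \qed

We now show how a central state is used.

\begin{lemma}\label{commute}
Let $\Q$ be injective, with $\N\otimes1\subset\Q\subset\R\otimes\Z$. Let $\cL$
be a von Neumann algebra on $H\otimes K$ that contains $Z(\R)'\otimes\Z$ and
has a faithful normal $(1\otimes\Z)$-central state. Then $\Q'\cap\cL$ commutes
with $\R\otimes1$.
\end{lemma}

\pf Regard $\R$, $\Z$ and $\Q$ as subalgebras of $\cL$, and pass to the GNS
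representation of the given state. Let $\Omega$ be the cyclic and separating
vector, $S$ the closure of $a\Omega\mapsto a^*\Omega$ $(a\in\cL)$, and $J$ the
modular conjugation. For $z\in\Z$ put $z^\circ=Jz^*J\in\cL'$. Since $z$ lies in
the centralizer of the state,
\[
z^\circ a\Omega=az\Omega\qquad(a\in\cL).
\]
The abelian algebra $\D=\Z\vee J\Z J$ commutes with $Z(\R)'\otimes1$. By Lemma
\ref{ext}, $\tilde\R=\R\vee\D$ is a central extension of $\R$.

Let $\cS\subset\tilde\R\oplus\tilde\R$ be the weakly closed linear span of the
pairs
\begin{equation}\label{pairs}
(qz_1z_2^\circ,\ qz_2z_1^\circ),\qquad q\in\Q,\quad z_1,z_2\in\Z.
\end{equation}
It is a von Neumann algebra. By Lemma \ref{SZ}, both coordinate maps send $\cS$
onto $\tilde\R$. Hence $\{a:(a,0)\in\cS\}$ and $\{b:(0,b)\in\cS\}$ are weakly
closed ideals of $\tilde\R$, say $\tilde\R(1-e_1)$ and $\tilde\R(1-e_2)$.
Passing to the quotients, we obtain a $*$-isomorphism
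$\theta:\tilde\R e_1\to\tilde\R e_2$ such that
\[
\cS=\{(a,b):\theta(ae_1)=be_2\}.
\]
We have $(n,n)\in\cS$ for $n\in\N$. Therefore
\begin{equation}\label{diag}
(r,r)\in\cS\qquad\text{for all }r\in\R.
\end{equation}
This is trivial if $e_1=0$, and otherwise it follows from Lemma \ref{iso}.

Fix $x\in\Q'\cap\cL$. Consider the set of pairs
$(a,b)\in\tilde\R\oplus\tilde\R$ such that
\begin{equation}\label{graph}
ax\Omega\in\operatorname{Dom}S,\qquad S(ax\Omega)=b^*x^*\Omega.
\end{equation}
This set is a complex linear subspace. It is weakly closed, because the graph
of $S$ is a closed real subspace and hence is weakly closed. It contains the
pairs \eqref{pairs}: since $x$ commutes with $q$,
\[
S(qz_1z_2^\circ x\Omega)=S(z_1qxz_2\Omega)=z_2^*x^*q^*z_1^*\Omega
=z_2^*q^*x^*z_1^*\Omega=(qz_2z_1^\circ)^*x^*\Omega.
\]
Thus \eqref{graph} holds on all of $\cS$. By \eqref{diag},
$x^*r^*\Omega=r^*x^*\Omega$ for every $r\in\R$. Since $\Omega$ is separating,
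$x$ commutes with $\R$. \qed

The last lemma of this section will remove separability in the tracial case.
Its proof is a closing-off argument of the usual L\"owenheim--Skolem kind.

\begin{lemma}\label{reduce}
Let $\M$ have a faithful normal tracial state $\tau$, and let $\B$ be maximal
injective in $\M$. Every countable subset of $\M$ lies in a separable von
Neumann subalgebra $\tilde\M$ such that $\B\cap\tilde\M$ is maximal injective
in $\tilde\M$.
\end{lemma}

\pf Give the unit ball $(\M)_1$ the metric of $\|\cdot\|_2$. For finite
$F\subset\B$, let $O_F$ be the set of $a\in(\M)_1$ such that $W^*(F,a)$ is not
injective. If $a\in(\M)_1\setminus\B$, then $W^*(\B,a)$ is not injective, so
$a\in O_F$ for some $F$.

Each $O_F$ is open. Indeed, suppose that $a_k\to a$ with $a_k\notin O_F$.
Choose $W^*(F,a_k)$-central states $\psi_k$ on $\BB(L^2(\M,\tau))$ extending
$\tau$, and let $\psi$ be a weak$^*$ cluster point. Any state $\chi$ extending
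$\tau$ satisfies
\[
|\chi(bT-Tb)|\le2\|b\|_2\|T\|\qquad(b\in\M).
\]
Applied to $\psi_k$ and $b=a-a_k$, this shows that $\psi$ is $\{a\}$-central.
Applied to $\psi$, it shows that the elements of $\M$ in the centralizer of
$\psi$ form a von Neumann algebra. So $\psi$ is $W^*(F,a)$-central, and
$a\notin O_F$.

By a countable induction, enlarge the given set to a countable unital
$*$-algebra $\A$ over $\mathbb Q+i\mathbb Q$ with the following property: if
$a\in\A$, $\delta>0$ is rational, and the ball
$\{b\in(\M)_1:\|b-a\|_2<\delta\}$ lies in some $O_F$, then it lies in some
$O_F$ with $F\subset\A\cap\B$. Put $\tilde\M=\A''$.

Every $b\in(\tilde\M)_1\setminus\B$ belongs to a ball of this kind that lies in
some $O_F$. Hence $W^*(F,b)$ is not injective for some finite
$F\subset\B\cap\tilde\M$. Since subalgebras of injective tracial algebras are
injective, $\B\cap\tilde\M$ is injective, and no injective subalgebra of
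$\tilde\M$ contains both $\B\cap\tilde\M$ and $b$. \qed

\section{Maximal Injective Subalgebras of Tensor Products}

We can now prove the result announced in the introduction.

\begin{Th}\label{main}
For each $i\in I$, let $\B_i$ be a maximal injective subalgebra of $\M_i$.
Suppose that one of the following holds.
\begin{enumerate}[(i)]
\item $I$ is finite, each $\M_i$ is separable, and $\M=\otimes_i\M_i$.
\item $I$ is countably infinite, each $\M_i$ is separable, and
$\M=\otimes_i(\M_i,\varphi_i)$, where $\varphi_i$ is a faithful normal state
that is $Z(\B_i)$-central for all but finitely many $i$.
\item $\M=\otimes_i(\M_i,\tau_i)$, where $\tau_i$ is a faithful normal tracial
state.
\end{enumerate}
Then $\B=\bigvee_i\B_i$ is maximal injective in $\M$.
\end{Th}

In each case $\B$ is injective, since it is generated by an increasing family
of finite tensor products of injective algebras. Let $\cP$ be injective, with
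$\B\subset\cP\subset\M$. The three cases are treated by the following
propositions.

\begin{Prop}\label{finite} In case (i), $\cP=\B$. \end{Prop}
\begin{Prop}\label{infinite} In case (ii), $\cP=\B$. \end{Prop}
\begin{Prop}\label{tracial} In case (iii), $\cP=\B$. \end{Prop}

In the first two proofs, $\M_i$ acts with infinite multiplicity on a separable
Hilbert space $H_i$, and we write
\[
\N_i=\M_i',\qquad \R_i=\B_i',\qquad \Z_i=Z(\B_i)=Z(\R_i)=\B_i'\cap\M_i.
\]

\noindent{\bf Proof of Proposition \ref{finite}: } By induction we may assume
that $I=\{1,2\}$. Put
\[
\Q_1=\cP'\cap(\BB(H_1)\otimes\M_2),\qquad
\Q_2=\cP'\cap(\M_1\otimes\BB(H_2)).
\]
By Lemma \ref{fang}, both algebras are injective, and
\[
\N_1\otimes1\subset\Q_1\subset\R_1\otimes\Z_2,\qquad
1\otimes\N_2\subset\Q_2\subset\Z_1\otimes\R_2.
\]
Let $\cL=\Q_2'$. Lemma \ref{state}, applied to $\N_2\subset\R_2$ and $\Q_2$,
gives a faithful normal $(1\otimes\Z_2)$-central state on $\cL$. Moreover,
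\[
\cL\supset(\Z_1\otimes\R_2)'=\Z_1'\otimes\B_2\supset Z(\R_1)'\otimes\Z_2.
\]
So Lemma \ref{commute} applies to $\N_1\subset\R_1$, $\Q_1$ and $\cL$. Since
$\cP$ commutes with both $\Q_1$ and $\Q_2$, we have $\cP\subset\Q_1'\cap\cL$.
Hence $\cP$ commutes with $\R_1\otimes1$. By symmetry it commutes with
$1\otimes\R_2$. Therefore $\cP\subset(\R_1\otimes\R_2)'=\B_1\otimes\B_2$. \qed

\noindent{\bf Proof of Proposition \ref{infinite}: } By Proposition
\ref{finite}, we may split off finitely many factors. So assume that
$I=\mathbb N$ and that every $\varphi_i$ is $\Z_i$-central. Let
$E_k:\M\to\M_1\otimes\dots\otimes\M_k$ be the slice map given by
$\otimes_{j>k}\varphi_j$. Then $E_k(x)\to x$ strongly for every $x\in\M$.

If $x\in\B'\cap\M$, then $E_k(x)$ commutes with $\B_1,\dots,\B_k$, so it lies
in $\Z_1\otimes\dots\otimes\Z_k$. Thus $\B'\cap\M=\bigvee_j\Z_j$. This argument
applies equally after one factor is omitted. Fix $i$, and put
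\[
(\hat\M,\hat\varphi)=\otimes_{j\ne i}(\M_j,\varphi_j),\qquad
\hat\B=\bigvee_{j\neq i}\B_j,\qquad \hat\Z=\bigvee_{j\neq i}\Z_j .
\]
Then $\hat\B'\cap\hat\M=\hat\Z$ is abelian, and $\hat\varphi$ is
$\hat\Z$-central.

Represent $\hat\M$ on a separable Hilbert space, and let
$\cL=\BB(H_i)\otimes\hat\M$. By Lemma \ref{fang}, $\Q=\cP'\cap\cL$ is injective
and lies between $\N_i\otimes1$ and $\R_i\otimes\hat\Z$. If $\omega$ is a
faithful normal state on $\BB(H_i)$, then $\omega\otimes\hat\varphi$ is a
faithful normal $(1\otimes\hat\Z)$-central state on $\cL$. By Lemma
\ref{commute}, $\cP$ commutes with $\R_i\otimes1$. In other words,
$\cP\subset\B_i\otimes\hat\M$.

This holds for every $i$. So for $x\in\cP$,
\[
E_k(x)\in\bigcap_{i\le k}
\bigl(\M_1\otimes\dots\otimes\B_i\otimes\dots\otimes\M_k\bigr)
=\B_1\otimes\dots\otimes\B_k.
\]
Letting $k\to\infty$ gives $x\in\B$. \qed

\noindent{\bf Proof of Proposition \ref{tracial}: } Let $x\in\cP$. It is a
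$\|\cdot\|_2$-limit of a sequence of finite sums of elementary tensors. By
Lemma \ref{reduce}, there are a countable set $I_0\subset I$ and separable
subalgebras $\tilde\M_i\subset\M_i$, $i\in I_0$, such that
$x\in\otimes_{i\in I_0}\tilde\M_i$ and $\tilde\B_i=\B_i\cap\tilde\M_i$ is
maximal injective in $\tilde\M_i$. The von Neumann algebra generated by $x$ and
the $\tilde\B_i$ is a subalgebra of the injective tracial algebra $\cP$, so it
is injective. By Proposition \ref{finite} or \ref{infinite},
$x\in\bigvee_{i\in I_0}\tilde\B_i\subset\B$. \qed

\noindent{\bf Remark: } The hypothesis on $\varphi_i$ in (ii) holds whenever
$\B_i$ is a factor, or $\varphi_i$ is a trace, or there is a
$\varphi_i$-preserving conditional expectation onto $\B_i$. In particular, for
any sequence of II$_1$ factors with maximal injective abelian subalgebras, the
infinite tensor product is a McDuff factor with a maximal injective abelian
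subalgebra. No asymptotic orthogonality is needed for this.

\medskip\noindent{\bf Remark: } Two cases are not settled here. The first is
that of nonseparable algebras without a faithful normal tracial state. Some of
these are covered by \cite{GK,SZ,Fa}, but we do not know whether Lemma \ref{SZ}
holds for nonseparable $\R$, a question raised in \cite{Fa}. The second is that
of infinite tensor products with respect to arbitrary reference states.

\begin{thebibliography}{99}

\bibitem{AKRRW} R. J. Aumann, Y. Katznelson, R. Radner, R. W. Rosenthal and
B. Weiss, ``Approximate purification of mixed strategies,'' Math. Oper. Res. 8
(1983), 327--341.

\bibitem{CFRW} J. Cameron, J. Fang, M. Ravichandran and S. White, ``The radial
masa in a free group factor is maximal injective,'' J. London Math. Soc. (2) 82
(2010), 787--809.

\bibitem{Co} A. Connes, ``Classification of injective factors,'' Ann. of Math.
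104 (1976), 73--115.

\bibitem{CM} L. Cui and M. Ma, ``Tensor products of maximal injective
subalgebras in separable type II$_1$ factors,'' arXiv:2612.12866 (2026).

\bibitem{Fa} J. Fang, ``On maximal injective subalgebras of tensor products of
von Neumann algebras,'' J. Funct. Anal. 244 (2007), 277--288.

\bibitem{Ga} M. Gao, ``On maximal injective subalgebras,'' Proc. Amer. Math.
Soc. 138 (2010), 2065--2070.

\bibitem{Ge} L. Ge, ``On maximal injective subalgebras of factors,'' Adv. Math.
118 (1996), 34--70.

\bibitem{GK} L. Ge and R. Kadison, ``On tensor products of von Neumann
algebras,'' Invent. Math. 123 (1996), 453--466.

\bibitem{Ha} U. Haagerup, ``The standard form of von Neumann algebras,'' Math.
Scand. 37 (1975), 271--283.

\bibitem{Kal} O. Kallenberg, ``Foundations of Modern Probability,'' 2nd
edition, Springer, 2002.

\bibitem{Ke} A. Kechris, ``Classical Descriptive Set Theory,'' Springer, 1995.

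\bibitem{PP} A. Plichko and M. Popov, ``Symmetric function spaces on atomless
probability spaces,'' Dissertationes Math. 306 (1990).

\bibitem{Po} S. Popa, ``Maximal injective subalgebras in factors associated
with free groups,'' Adv. Math. 50 (1983), 27--48.

\bibitem{Sh} J. Shen, ``Maximal injective subalgebras of tensor products of
free group factors,'' J. Funct. Anal. 240 (2006), 334--348.

\bibitem{SZ} \c S. Str\u atil\u a and L. Zsid\'o, ``The commutation theorem for
tensor products over von Neumann algebras,'' J. Funct. Anal. 165 (1999),
293--346.

\bibitem{Ta} M. Takesaki, ``Theory of Operator Algebras,'' Vols. I--III,
Springer, 2002--2003.

\end{thebibliography}

\end{document}
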